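\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Eigenvalues of random permutation matrices: a short proof]{A short proof of the Ben Arous--Dang theorems on eigenvalues of random permutation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben Arous and Dang showed that linear statistics of Ewens random permutation matrices have non-Gaussian, infinitely divisible fluctuations when the variance stays bounded, and Gaussian fluctuations when it diverges. We give a short proof of both results, for every $\theta>0$ and under their most general hypotheses. Once the cycle containing $1$ is removed, the cycle counts satisfy an exact integration by parts formula. Applied to $1$, $x$ and $e^{itx}$, this formula gives the mean, the variance and the limit law. No coupling is used.
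\end{abstract}

\section{Introduction}

This note concerns linear statistics of the eigenvalues of a random permutation matrix. Wieand \cite{W} proved a central limit theorem for the number of eigenvalues in an arc when the permutation is uniform. Ben Arous and Dang \cite{BD} treated all Ewens measures and general test functions, and found that smooth test functions have non-Gaussian limits. Other measures and mesoscopic scales are studied in \cite{HNNZ} and \cite{BN}. Our purpose is to give a simpler proof of the main theorems of \cite{BD}.

We begin with the notation. Fix $\theta>0$, and put $\theta_{(n)}=\theta(\theta+1)\cdots(\theta+n-1)$ and $\theta_{(0)}=1$. Let $\sigma\in\mathcal S_N$ have the Ewens distribution
\[
\nu_{N,\theta}(\sigma)=\theta^{K(\sigma)}/\theta_{(N)},
\]
where $K(\sigma)$ counts the cycles of $\sigma$, and let $\alpha_j$ be its number of cycles of length $j$. Write $e^{2\pi i\varphi_1},\dots,e^{2\pi i\varphi_N}$ for the eigenvalues of its permutation matrix. For a real $1$-periodic function $f$, integrable on $[0,1]$, set
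\[
I_N=\sum_{k=1}^Nf(\varphi_k),\qquad
R_j=\frac1j\sum_{k=0}^{j-1}f\Big(\frac kj\Big)-\int_0^1f(x)\,dx,\qquad u_j=jR_j .
\]
Each $j$-cycle contributes the $j$-th roots of unity to the spectrum, and $\sum_j j\alpha_j=N$. Hence
\begin{equation}\label{basic}
I_N=N\int_0^1f(x)\,dx+\sum_{j=1}^Nu_j\alpha_j .
\end{equation}
The approximate mean and variance of $I_N$ will be
\[
c_N=N\int_0^1f(x)\,dx+\theta\sum_{j=1}^NR_j,\qquad
\eta_N^2=\theta\sum_{j=1}^NjR_j^2=\theta\sum_{j=1}^N\frac{u_j^2}{j}.
\]
The two results below are Theorems 1.1 and 1.5 of \cite{BD}. All limits are taken as $N\to\infty$.

\begin{theorem}\label{T1}
Suppose that $f$ has bounded variation and $0<\sum_{j\ge1}jR_j^2<\infty$. Then:
\begin{enumerate}
\item $I_N-\E I_N$ converges in law to a distribution $\mu_{f,\theta}$ which is infinitely divisible and not Gaussian.
\item With $M_f=\sum_{j\geq1}j^{-1}\delta_{u_j}$,
\[
\widehat\mu_{f,\theta}(t)=\exp\Big(\theta\int(e^{itx}-1-itx)\,dM_f(x)\Big).
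\]
\item $\E I_N=c_N+o(1)$, and $\sum_{j\le N}R_j=O(\sqrt{\log N})$.
\item $\Var I_N=\eta_N^2+o(1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Suppose that $f$ has bounded variation and $\sum_{j\ge1}jR_j^2=\infty$. Then:
\begin{enumerate}
\item $(I_N-\E I_N)/\sqrt{\Var I_N}$ converges in law to $\mathcal N(0,1)$.
\item $\E I_N=c_N+O(1)$, and $\sum_{j\le N}R_j=O(\log N)$.
\item $\Var I_N\sim\eta_N^2$.
\end{enumerate}
\end{theorem}

The idea of the proof is the following. The constraint $\sum_jj\alpha_j=N$ makes it impossible to add a cycle to $\sigma$. If we delete the cycle containing $1$, of length $J$ say, the constraint becomes an inequality, and there is room for a new $j$-cycle unless $J\le j$. The remaining counts therefore satisfy the integration by parts formula of independent Poisson variables of means $\theta/j$, except on the event $\{J\le j\}$. This event has probability $O(j/N)$, and one use of the Cauchy--Schwarz inequality controls its contribution.

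\begin{remark}[Earlier proofs]
The proof in \cite{BD} rests on the Feller coupling and on the theorem that its spacing counts are independent Poisson variables \cite{ABT92}. It then needs $L^1$ and $L^2$ bounds on the coupling error, the second obtained from an expansion into nine terms. Limit laws for sums such as \eqref{basic} can also be reached by Poisson approximation in total variation \cite[Section 8.5]{ABT} or by analysis of generating series \cite{M}. Their variance is bounded by inequalities of Tur\'an--Kubilius type \cite{BMS}. We use none of these results. The only combinatorial input is Cauchy's count of the permutations with a given cycle type, and one inequality gives both the moments and the limit law.
\end{remark}

\begin{remark}[Sources of the method]
Lemma~\ref{Lbeta} is an elementary variant of the classical conditioning relation for Ewens permutations \cite{ABT}. The Poisson integration by parts formula is the basis of the Stein--Chen method \cite{C}; see \cite{AH} for infinitely divisible laws. Turning such a formula into a differential equation for the characteristic function is due to Tikhomirov \cite{T}. The closest precedent we know for the overall strategy is the work of Chen, Jaramillo and Yang \cite{CJY} on the Erd\H os--Kac theorem. Inspired by Arratia \cite{A}, they replace a uniform integer by one whose prime multiplicities are independent variables conditioned on an explicit event, and then apply Stein's method. For permutations the corresponding replacement is exact. The relation \eqref{ces} between $J$ and Ces\`aro means appears in \cite[Section 4.4]{BD}, where $J$ is a spacing in the Feller coupling.
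\end{remark}

Section~2 states the two theorems in their general form, without bounded variation. Section~3 proves the integration by parts formula and the three estimates that follow from it. The theorems are read off from these estimates in Sections~4 and~5.

\section{Ces\`aro means and the general statements}

\subsection{Ces\`aro means}
Let $a_n=\theta_{(n)}/n!=\binom{n+\theta-1}{n}$. The Ces\`aro mean of order $\theta$ of a sequence $(s_j)_{j\ge1}$, extended by $s_0=0$, is
\[
\mathcal C_N^\theta(s)=\binom{N+\theta}{N}^{-1}\sum_{j=1}^Na_{N-j}s_j
=\frac{\theta}{N+\theta}\sum_{j=1}^N\frac{a_{N-j}}{a_N}\,s_j .
\]
The sequence converges $(C,\theta)$ to $\ell$ if $\mathcal C^\theta_N(s)\to\ell$. For $0<\theta<1$, this implies that the arithmetic means of $s$ converge to $\ell$ \cite[Theorem 43]{H}. We use this classical fact once, to identify a limit that the hypothesis of the next theorem leaves unspecified.

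\subsection{Bounded variance}
The general form of Theorem~\ref{T1} is \cite[Theorem 2.3]{BD}.

\begin{theorem}\label{G1}
Suppose that $0<\sum_{j\ge1}jR_j^2<\infty$. If $\theta<1$, suppose also that $(|u_j|)$ converges $(C,\theta)$ to $0$. Then conclusions \textup{(1)--(3)} of Theorem~\ref{T1} hold. Conclusion \textup{(4)} holds as well if $\theta\geq1$, or if $\theta<1$ and $(u_j^2)$ converges $(C,\theta)$.
\end{theorem}

\subsection{Unbounded variance}
The general form of Theorem~\ref{T2} is \cite[Theorem 2.4]{BD}. Put $m_N=\max_{j\le N}|u_j|$.

\begin{theorem}\label{G2}
Suppose that $\sum_{j\ge1}jR_j^2=\infty$ and $m_N=o(\eta_N)$. Then conclusions \textup{(1)} and \textup{(3)} of Theorem~\ref{T2} hold. Moreover,
\[
\E I_N=c_N+O(m_N)=c_N+o(\eta_N),\qquad \sum_{j\le N}R_j=O(\eta_N\sqrt{\log N}).
\]
\end{theorem}

\begin{remark}
These statements correct two slips in Theorems 2.3 and 2.4 of the June 2011 version of \cite{BD}. First, the factor $\theta$ in $c_N$ is omitted there. It is needed: for $f(x)=\cos2\pi x$ we have $\sum_j R_j=1$, while $I_N=\alpha_1$ has mean $\theta N/(N+\theta-1)$. Second, the last bound is printed there with $o$ in place of $O$. For the indicator of $(0,1/2)$ we have $u_j\in\{-1,-1/2\}$, so $|\sum_{j\le N}R_j|$ and $\eta_N\sqrt{\log N}$ are both of order $\log N$.
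\end{remark}

\section{Integration by parts after removing one cycle}

From now on, $C$ denotes a constant that depends only on $\theta$ and may change from line to line. Sums over $j$ run from $1$ to $N$ unless stated otherwise.

\subsection{The cycle containing 1}
Let $J$ be the length of the cycle of $\sigma$ that contains $1$, and let
\[
\beta_j=\alpha_j-\one_{\{J=j\}},\qquad 1\le j\le N,
\]
count the other cycles. For $b\in\mathbb Z_{\ge0}^N$ write $|b|=\sum_jjb_j$, so that $|\beta|=N-J$. Let $e_j$ be the $j$-th unit vector.

\begin{lemma}\label{Lbeta}
For $1\le j\le N$ and every function $F:\mathbb Z_{\geq0}^N\to\mathbb C$,
\begin{gather}
\E[\beta_jF(\beta)]=\frac\theta j\,\E\big[F(\beta+e_j)\one_{\{J>j\}}\big],\label{ibp}\\
\P(J=j)=\frac\theta N\,\frac{a_{N-j}}{a_N},\qquad
\P(J\le j)\le(1\vee\theta)\,\frac jN.\label{lawJ}
\end{gather}
\end{lemma}

\begin{proof}
Let $|b|=n<N$. There are $(N-1)!/n!$ cycles of length $N-n$ through $1$. By Cauchy's formula, the other $n$ points carry $n!/\prod_k k^{b_k}b_k!$ permutations of type $b$. Thus, for every $b$,
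\[
\P(\beta=b)=\frac{\theta\,(N-1)!}{\theta_{(N)}}\,\one_{\{|b|<N\}}\prod_{k=1}^N\frac{(\theta/k)^{b_k}}{b_k!}.
\]
It follows that
\[
(b_j+1)\,\P(\beta=b+e_j)=\frac\theta j\,\P(\beta=b)\,\one_{\{|b|+j<N\}}.
\]
Multiplying by $F(b+e_j)$ and summing over $b$ gives \eqref{ibp}.

The permutations of $n$ points have total weight $\sum_\tau\theta^{K(\tau)}=\theta_{(n)}=n!\,a_n$. The same count therefore gives $\P(J=N-n)=\theta(N-1)!\,a_n/\theta_{(N)}$, which is the formula in \eqref{lawJ}. Finally, $a_{n+1}/a_n=(n+\theta)/(n+1)$. If $\theta\ge1$, it follows that $\P(J=j)\le\theta/N$. If $\theta<1$, then $\P(J=j)$ increases with $j$, so the first $j$ of these $N$ probabilities sum to at most $j/N$.
\end{proof}

By \eqref{lawJ}, Ces\`aro means are averages over $J$:
\begin{equation}\label{ces}
\E s_J=\frac{N+\theta}{N}\,\mathcal C_N^\theta(s).
\end{equation}

\subsection{Three test functions}
Set $w_j=(jN)^{-1/2}$ and
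\[
\varepsilon_N^2=\sum_jw_ju_j^2,\qquad
\psi_N(t)=\theta\sum_j\frac{e^{itu_j}-1-itu_j}{j}.
\]
We have $1/N\le w_j\le1/j$ and $\sum_jw_j\le2$. Hence, using Cauchy--Schwarz for the last bound,
\begin{equation}\label{eps}
\frac1N\sum_ju_j^2\le\varepsilon_N^2\le\frac{\eta_N^2}\theta,\qquad
\sum_jw_j|u_j|\le\sqrt2\,\varepsilon_N .
\end{equation}

\begin{proposition}\label{P}
For every $f$, every $N\geq1$ and every $t\in\mathbb R$,
\begin{align}
|\E I_N-c_N|&\le C\big(\varepsilon_N+\E|u_J|\big),\label{mean}\\
\big|\sqrt{\Var I_N}-\eta_N\big|&\le C\big(\varepsilon_N+\|u_J\|_2\big),\label{var}\\
\big|\E e^{it(I_N-\E I_N)}-e^{\psi_N(t)}\big|&\le C|t|\big(\varepsilon_Ne^{t^2\eta_N^2/2}+\E|u_J|\big).\label{cf}
\end{align}
\end{proposition}

\begin{proof}
Let $X=\sum_ju_j(\beta_j-\theta/j)$. By \eqref{basic},
\begin{equation}\label{dec}
I_N=c_N+X+u_J .
\end{equation}
Replacing $\beta$ by $\beta+e_j$ adds $u_j$ to $X$. So for any $g:\mathbb R\to\mathbb C$, formula \eqref{ibp} gives
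\[
\E[Xg(X)]=\theta\sum_j\frac{u_j}j\,\E\big[g(X+u_j)\one_{\{J>j\}}-g(X)\big].
\]
By Cauchy--Schwarz and \eqref{lawJ}, dropping the indicator changes the $j$-th expectation by at most $C\sqrt{j/N}\,\|g(X+u_j)\|_2$. Therefore
\begin{equation}\label{key}
\Big|\E[Xg(X)]-\theta\sum_j\frac{u_j}j\,\E\big[g(X+u_j)-g(X)\big]\Big|
\le C\sum_jw_j|u_j|\,\|g(X+u_j)\|_2 .
\end{equation}
We apply this three times, each time with \eqref{eps}.

\smallskip
\emph{Take $g=1$.} Then $|\E X|\le C\varepsilon_N$, and \eqref{mean} follows from \eqref{dec}. Also,
\begin{equation}\label{close}
\|I_N-\E I_N-X\|_p=\|u_J-\E u_J-\E X\|_p\le2\|u_J\|_p+C\varepsilon_N,\qquad p=1,2.
\end{equation}

\emph{Take $g(x)=x$.} Then
\[
\big|\,\|X\|_2^2-\eta_N^2\big|\le C\big(\varepsilon_N\|X\|_2+\varepsilon_N^2\big)\le C\varepsilon_N\big(\|X\|_2+\eta_N\big).
\]
Hence $\big|\,\|X\|_2-\eta_N\big|\le C\varepsilon_N$. With \eqref{close} for $p=2$, this is \eqref{var}.

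\smallskip
\emph{Take $g(x)=e^{isx}$.} With $\phi(s)=\E e^{isX}$, inequality \eqref{key} reads
\[
|\phi'(s)-\psi_N'(s)\phi(s)|\le C\varepsilon_N .
\]
Since $\phi(0)=1$, $\psi_N(0)=0$ and $-s^2\eta_N^2/2\le\operatorname{Re}\psi_N(s)\le0$,
\[
\big|\phi(t)-e^{\psi_N(t)}\big|
=\Big|\int_0^te^{\psi_N(t)-\psi_N(s)}\big(\phi'-\psi_N'\phi\big)(s)\,ds\Big|
\le C|t|\,\varepsilon_Ne^{t^2\eta_N^2/2}.
\]
With \eqref{close} for $p=1$ and $|e^{itx}-e^{ity}|\le|t||x-y|$, this is \eqref{cf}.
\end{proof}

We also record two elementary bounds. By Cauchy--Schwarz,
\begin{equation}\label{sumR}
\Big|\sum_jR_j\Big|\le\theta^{-1/2}\eta_N\sqrt{1+\log N}.
\end{equation}
If $f$ has total variation $V<\infty$ on $[0,1]$, then
\begin{equation}\label{bv}
|u_j|\le\sum_{k=0}^{j-1}j\int_{k/j}^{(k+1)/j}\big|f(k/j)-f(x)\big|\,dx\le V,
\end{equation}
because each term is at most the variation of $f$ on its interval.

\section{Proof of Theorem \ref{G1} and Theorem \ref{T1}}

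\subsection{Proof of Theorem \ref{G1}}
Here $\eta_N$ is bounded, and by dominated convergence
\[
\varepsilon_N^2=\sum_{j\le N}\frac{u_j^2}{j}\sqrt{\frac jN}\longrightarrow0 .
\]
Next, $\E|u_J|\to0$. For $\theta<1$ this is the hypothesis, by \eqref{ces}. For $\theta\ge1$ we have $\P(J=j)\le\theta/N$, so \eqref{eps} even gives $\E u_J^2\le\theta\varepsilon_N^2\to0$.

Since $|e^{ix}-1-ix|\le x^2/2$, the functions $\psi_N$ converge locally uniformly to $\theta\int(e^{itx}-1-itx)\,dM_f(x)$. This is the L\'evy--Khintchine exponent of an infinitely divisible law $\mu_{f,\theta}$. The law is not Gaussian, because $M_f$ has mass away from $0$. Now \eqref{cf} and L\'evy's continuity theorem give (1) and (2), while \eqref{mean} and \eqref{sumR} give (3).

By \eqref{var}, conclusion (4) holds whenever $\E u_J^2\to0$. We have just seen this for $\theta\ge1$. If $\theta<1$ and $(u_j^2)$ converges $(C,\theta)$, the limit is $0$, because the arithmetic means of $(u_j^2)$ tend to $0$ by \eqref{eps}. So $\E u_J^2\to0$ by \eqref{ces}. \qed

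\subsection{Proof of Theorem \ref{T1}}
By Theorem~\ref{G1} and \eqref{ces}, it suffices to show that $\E u_J^2\to0$ when $\theta<1$. From $a_n\sim n^{\theta-1}/\Gamma(\theta)$ and \eqref{lawJ} we get
\[
\P(J=j)\le CN^{-\theta}(N-j+1)^{\theta-1}.
\]
Fix $r\in(0,1)$. Each $j$ with $N-j+1>rN$ has probability at most $Cr^{\theta-1}/N$. The other values of $j$ have total probability at most $Cr^\theta$. By \eqref{eps} and \eqref{bv},
\[
\E u_J^2\le Cr^{\theta-1}\varepsilon_N^2+Cr^\theta V^2 .
\]
Let $N\to\infty$ and then $r\to0$. \qed

\section{Proof of Theorem \ref{G2} and Theorem \ref{T2}}

\subsection{Proof of Theorem \ref{G2}}
We have $|u_J|\le m_N$ and $\varepsilon_N\le\sqrt2\,m_N$. So \eqref{mean} and \eqref{var} give
\[
\E I_N=c_N+O(m_N),\qquad v_N:=\sqrt{\Var I_N}=\eta_N+O(m_N)\sim\eta_N,
\]
and \eqref{sumR} bounds $\sum_jR_j$. Fix $t$ and apply \eqref{cf} at $t/v_N$. Its right side is $O(m_N/\eta_N)$, which tends to $0$. By Taylor's formula,
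\[
\Big|\psi_N(t/v_N)+\frac{t^2\eta_N^2}{2v_N^2}\Big|\le\frac{|t|^3m_N\eta_N^2}{6v_N^3}\longrightarrow0 .
\]
Hence the characteristic function of $(I_N-\E I_N)/v_N$ tends to $e^{-t^2/2}$. \qed

\subsection{Proof of Theorem \ref{T2}}
By \eqref{bv} we have $m_N\le V$, while $\eta_N\to\infty$. So Theorem~\ref{G2} applies, with error $O(1)$ in the mean. Finally, $|\sum_jR_j|\le V(1+\log N)$. \qed

\end{document}
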